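# Amalgamating Cardinal-Preserving Extensions

Claude

*Autonomous unpublished manuscript*

We show that all cardinal-preserving extensions of $L$, generic or not, can be amalgamated as far as the existence of structures is concerned. Fix a countable ordinal $\alpha$. Let $\mathcal L_\alpha$ be $L_{\omega_1\omega}$ with the quantifiers "there are at least $\aleph_\beta$", $\beta\le\alpha$. We define a single cofinality-preserving set forcing which adds a model of every constructible $\mathcal L_\alpha$-sentence that has a model in any of these extensions. More generally, the forcing can be defined over any model of GCH. It gives each countable model of ZFC + GCH in which $\alpha$ is a countable ordinal an elementary extension, with no new natural numbers, whose alephs up to $\aleph_\alpha$ have their true sizes.

Friedman [94] combines cofinality-preserving class forcings by iterating them, under the hypothesis of stratification, which also preserves GCH. Some hypothesis is needed. Let $\langle C_\delta\rangle$ be a constructible $\square_{\aleph_\omega}$-sequence with order types below $\aleph_\omega$. Any finitely many of the sets $\{\delta\mid \operatorname{ot}C_\delta>\aleph_n\}$ can be made to contain a club without changing cofinalities, yet their intersection is empty (see Friedman-Welch-Woodin [08]). So we give up the original generic objects and rebuild the structures that they provide.

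As an application, suppose that each of the constructible sentences $\sigma_0,\sigma_1,\dots$ has a model, either in its own cardinal-preserving extension of $L$ or in some transitive model of GCH, perhaps obtained from large cardinals. Then they all have models in one cofinality-preserving set-generic extension of $L$. In particular the Strong Inner Model Hypothesis of Friedman [06a] is consistent, without large cardinals and for arbitrary outer models, when restricted to the statements "$\sigma$ has a model" for constructible $\sigma\in\mathcal L_\alpha$. This fragment already implies $2^{\aleph_0}\ge\aleph_\alpha$. We do not settle the consistency of the full hypothesis, which is the question left open in Friedman-Welch-Woodin [08].

For $\alpha=1$ no forcing is needed, by Keisler [70]. Above $\aleph_1$ the existence of models is not absolute (Friedman-Hyttinen-Koerwien [13], Milovich-Souldatos [18]), and even first-order compactness can fail for $(\aleph_n,\aleph_0)$ (Shelah [05]). Our forcing descends from the method of models as side conditions (Todorčević [84], Mitchell [05], Friedman [06b], Neeman [14]; see also Jakob-Krueger [26]), but it must handle models of infinitely many sizes. It also borrows from walks on ordinals (Todorčević [87]) and from Shelah's historic forcing (see Rosłanowski-Shelah [01]). The new point is Theorem 4: the way in which a configuration meets its reflection can be calculated in advance, with the same answer in every universe under consideration.

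Throughout, $\alpha$ is a countable successor ordinal, $\theta=\omega_\alpha$ and $H=H(\theta^+)$. A *level* is an ordinal $j\le\alpha$ which is $0$ or a successor. Thus the $\omega_j$, for $j$ a level, are the infinite regular cardinals $\le\theta$. We begin with the hypothesis on our universes.

**Definition** $C_\alpha$ asserts that there is a set $E$ such that $K=L[E]$ has the same cardinals $\le\theta$ as $V$, satisfies GCH below $\theta$, and has the following property. For every uncountable regular $\kappa\le\theta$ and every $B\subseteq H$ there are

- a model $Y\prec\langle H,\in,B\rangle$ of cardinality $\kappa$ with $\kappa\subseteq Y$, and
- a surjection $h:\kappa\to Y\cap\theta$ in $K$ whose proper initial segments all belong to $Y$.

Note that $B$ can code countably many predicates and parameters.

**Proposition 1** *Each of the following implies $C_\alpha$.*

*(a) GCH.*

*(b) For some real $R$, $L[R]$ has the same cardinals $\le\theta$ as $V$.*

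*(c) $\alpha$ is finite and some inner model of ZFC + GCH has the same cardinals $\le\theta$ as $V$.*

*Proof.* (a) Let $E$ code $H$ and take $Y$ closed under sequences of length $<\kappa$.

(b) $R^\#$ does not exist, as $\omega_1$ is a successor cardinal of $K=L[R]$. We use Carlson's strong covering lemma relative to $R$ (see Mitchell [10]). It gives a class $\mathcal C\subseteq L[R]$ of sets of ordinals, closed under increasing unions of uncountable cofinality, such that every uncountable set of ordinals is included in a member of $\mathcal C$ of the same cardinality.

Build increasing chains of models $Y_\nu\prec\langle H,\in,B\rangle$ and sets $X_\nu\in\mathcal C$, for $\nu<\kappa$, all of cardinality $\kappa$, with $\kappa\subseteq Y_0$, $Y_\nu\cap\theta\subseteq X_\nu$ and $X_\nu\cap\theta\in Y_{\nu+1}$. Let $Y=\bigcup_\nu Y_\nu$. Then $Y\cap\theta\in K$, so it has an enumeration $h\in K$ of length $\kappa$. A proper initial segment of $h$ maps into some $X_\nu\cap\theta$. The set of sequences in $K$ of length $<\kappa$ from $X_\nu\cap\theta$ has cardinality $\kappa$ and belongs to $Y$, so it is included in $Y$.

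(c) Let $E$ code the $H(\theta^+)$ of the inner model, and write $\alpha=n$, $\kappa=\omega_k$. If $k=n$, take $Y\supseteq\theta$ and let $h$ be the identity. Otherwise let $B$ also code $K\cap H$ and a wellordering of $H$. For $l=n-1,\dots,k$ in turn, choose $N_l\prec\langle H,\in,B\rangle$ of cardinality $\omega_l$ such that $\delta_l=N_l\cap\omega_{l+1}$ is an ordinal of cofinality $\omega_l$, and then a bijection $e_l:\omega_l\to\delta_l$ in $K$. Let each $N_l$ contain the bijections chosen before it.

Put $Y=\bigcap_lN_l$ and $h=e_{n-1}\circ\dots\circ e_k$. A proper initial segment of $e_l\circ\dots\circ e_k$ is bounded in $\delta_l$, and so belongs to $N_l$ by GCH in $K$. Hence the proper initial segments of $h$ belong to $Y$. Applying $e_{n-1}^{-1},e_{n-2}^{-1},\dots$ to an element of $Y\cap\theta$ shows that it is in the range of $h$. $\dashv$

From now on assume $C_\alpha$ and fix $K$. For each level $j$ let $K_j=H(\omega_j)^K$, a set of cardinality $\omega_j$. Fix in $K$ a sequence of maps $k_j:\omega_j\to K_j$, each taking every value unboundedly often. Equip $H$ with $\in$, a wellordering, and constants for $\alpha$ and $\langle k_j\rangle$. "Submodel" means elementary submodel of this structure, possibly with a further predicate. The intersection of two submodels is a submodel. Every submodel includes $\alpha+1$, and one that includes $\omega_j$ includes $K_j$.

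**Definition** A *$j$-marker* is an element $m=(a,b,d,h)$ of $K_j$ such that:

- $1\le a<b<\omega_j$, and $d$ is a partial function from levels into the interval $I(m)=(a,b]$.
- If $j=0$ then $h=\emptyset$. If $j>0$ then $h:\omega_t\to a$ for some level $t<j$, called the *type* of $m$, and $h(0)=0$.

We call $h$ the *ladder* of $m$; it need not be increasing. The *position* of an ordinal $\gamma>0$ is the least $\xi$, if any, with $\gamma\le h(\xi)$. It is a nondecreasing function of $\gamma$. For $u\subseteq\omega_t$ let $m[u]$ be the set of ordinals whose position is in $u$. Then $m[u]\subseteq(0,a)$.

Two $j$-markers $m,m'$ of the same type *agree through* $u$ if their ladders agree on $[0,\xi]$ for every $\xi\in u$. In that case $m[u]=m'[u]$.

A pattern is an abstract description of a configuration of markers. It says where each interval, and each stretch of each ladder, lies relative to every marker of its level.

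**Definition** A *pattern* $\pi$ has, for each level $j$, a finite linearly ordered set $\Lambda_j\subseteq\{j\}\times\omega$ of *labels*. Each label of level $j>0$ has a *type*, which is a level $<j$. The pattern also has a table and a finite list of flags, described below.

A *realization* of $\pi$ is a function $x\in K$ which assigns to each label a marker of its level and type, so that at each level the intervals are disjoint and increase with the labels, and so that all entries of the table are true. When $x$ is understood we write $I(J)$, $b_J$, $d_J$, $h_J$, $J[u]$ for the objects given by $x(J)$.

(a) The *indices* of level $t$ are a symbol $\mathbf 0$ followed by the labels in $\Lambda_t$. We set $I(\mathbf 0)=\{1\}$ and $d_{\mathbf 0}(j)=1$ for all $j$. An index $\Gamma$ denotes $I(\Gamma)$. It is followed by a *gap*, which denotes the possibly empty interval between $I(\Gamma)$ and the next index, or the rest of $\omega_t$ if there is no next index. Indices and gaps are called *slots*. They partition $\omega_t\setminus\{0\}$.

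(b) The *pieces* of a label $J$ of level $j>0$ and type $t$ are $J$ itself, denoting $I(J)$, and the pairs $(J,g)$ for $g$ a gap of level $t$, denoting $J[g]$.

(c) For each piece $p$ and label $U\ne p$ of the same level $j>0$, the *table* has one *entry*, of one of three kinds.

1. Every element of $p$ is greater than $b_U$.
2. (Only for $p=(J,g)$ with $J,U$ of the same type.) $J$ and $U$ agree through $g$.
3. A pair $\langle\Gamma,J\rangle$, where $J<U$ and $\Gamma$ is an index whose level is the type of $U$. It asserts
$$p\cup I(J)\subseteq U[\Gamma],\qquad p\subseteq[0,b_J],\qquad x(J)=k_j\big(h_U(d_\Gamma(j))\big).$$

(d) A *flag* of *rank* $i$, where $i<\alpha$ is a level, is a sequence $\langle T_j\rangle$ of labels $T_j\in\Lambda_j$, one for each level $j>i$. The type of $T_j$ must be $t(j)$, where $t(i+1)=i$ and $t(j)=i+1$ for $j>i+1$.

We say that an entry of kind 2 or 3 *attaches* $p$ to $U$ at the slot $u=g$ or $u=\Gamma$, respectively. Then $p\subseteq U[u]$. Moreover, if $W$ agrees with $U$ through $u$, the same entry is true of $p$ and $W$.

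All our patterns will arise from the empty one by finitely many explicit operations with parameters $\le\alpha$. So we assume throughout that patterns belong to $K$ and to every submodel. Note also that the restriction of a realization to the levels $\le j$ belongs to $K_j$.

**Definition** Let $x$ be a realization and $\langle T_j\rangle$ a flag of rank $i$. Write $h_j$ for the ladder of $x(T_j)$. For $B\subseteq H$, the flag is *$B$-closed* in $x$ if there are submodels $N,Y$ of $\langle H,B\rangle$, with $\omega_i\subseteq N$, $\omega_{i+1}\subseteq Y$ and $Y\in N$, such that:

- $h_{i+1}$ maps onto $N\cap\omega_{i+1}$, and its proper initial segments belong to $N$.
- $h_j$ maps onto $Y\cap\omega_j$ for $j>i+1$, and $\langle h_j\restriction\xi\mid j>i+1\rangle\in Y$ for every $\xi<\omega_{i+1}$.
- $\langle x(T_j)\mid j>i+1\rangle\in N$.

This depends only on $B$ and the markers $x(T_j)$.

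Our first operation adds a flag. Say that a $j$-marker $(a,b,d,h)$ is *on top of* $x$ if $\Lambda_j$ is empty or its largest label $Z$ satisfies $a\ge b_Z$ and, when $j>0$, also $h(1)\ge b_Z$ and $k_j(h(1))=x(Z)$.

Suppose that at some levels we add a new largest label $S$, to be realized on top of $x$. A true table is then obtained as follows. Keep the old entries; when a gap is subdivided, the resulting pieces inherit the entries of the old piece. Use $\langle\mathbf 0,Z\rangle$ for an old piece and $S$. Use kind 1 for a piece of $S$ and an old label, and kind 2 for $(S,g)$ and $S$.

Let $\pi^{+i}$ be obtained by adding in this way a label $T_j$ of type $t(j)$ at each level $j>i$, and listing $\langle T_j\rangle$ as a new flag.

**Proposition 2** *For any $B\subseteq H$, every realization $x$ of $\pi$ extends to a realization of $\pi^{+i}$ in which the new flag is $B$-closed.*

*Proof.* Apply $C_\alpha$ with $\kappa=\omega_{i+1}$ to get a submodel $Y$ of $\langle H,B\rangle$ with $x\in Y$, and an enumeration $h$. For $j>i+1$ let $\zeta_j$ be the least ordinal which can be the value at $1$ of the ladder of a $j$-marker on top of $x$. The sequence of these ordinals is in $Y\cap K$. Let $h_j$ be $\langle0,\zeta_j\rangle$ followed by $h$, with all values $\ge\omega_j$ replaced by $0$. Realize $T_j$ by $(a,a+1,\emptyset,h_j)$, where $a=\sup(Y\cap\omega_j)<\omega_j$.

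Now realize $T_{i+1}$ in the same way from a submodel $N$ of cardinality $\omega_i$ which contains $x$, $Y$ and the sequence of markers just chosen. For $i>0$ we get $N$ from $C_\alpha$. For $i=0$ any countable $N$ will do, since $N\cap\omega_1$ is countable in $K$. $\dashv$

Our second operation reflects a realization into one of its closed flags. We first identify the part that will stay fixed.

**Definition** Let $s=\langle T_j\rangle$ be a flag of $\pi$ of rank $i$. The *root* of $s$ is defined by recursion on levels. It contains $\mathbf 0$ and all labels of level $\le i$.

For a piece $p$ of level $j>i$, the *search* for $p$ starts at $T_j$. If it has reached $U\ne p$, and the entry for $p$ and $U$ is $\langle\Gamma,J\rangle$ with $\Gamma$ in the root, it moves to $J$. Otherwise it stops. It does stop, since the labels decrease. The root labels of level $j$ are those other than $T_j$ which are reached by some search.

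**Proposition 3** *Let $A$ be a set of realizations of $\pi$ and let $x\in A$. Suppose that the flag $s=\langle T_j\rangle$ of rank $i$ is $A$-closed in $x$, as witnessed by $N,Y$. Then there are $y\in A\cap N\cap Y$, equal to $x$ on the root, and a sequence $\langle m_j\mid j\ge i\rangle\in K$ of $j$-markers on top of $y$, of type $0$ when $j>0$, such that for every $j>i$, writing $m_{t(j)}=(a,b,d,h)$:*

*(a) $x(T_j)$ and $y(T_j)$ agree through $[0,a]$.*

*(b) $I(m_j)\subseteq x(T_j)\big[(a,b]\big]$ and $m_j=k_j(h_j(d(j)))$.*

*Proof.* Let $M=N\cap Y$. We first show that $x\restriction\text{root}\in M$. Its restriction to the levels $\le i$ is in $K_i\subseteq M$. A root label $J$ of level $j>i$ satisfies an equation
$$x(J)=k_j\big(h_U(d_\Gamma(j))\big),$$
where $\Gamma$ is in the root and $U$ is $T_j$ or a larger root label. As $h_{i+1}$ maps into $M$, the finitely many root markers of level $i+1$ belong to $M$. Choose $\xi\in M\cap\omega_{i+1}$ above $1$ and above their intervals. Then $\langle h_j\restriction\xi\mid j>i+1\rangle\in M$. The equations define all remaining root markers by recursion from this sequence, $\pi$, and the root markers of levels $\le i+1$. So $x\restriction\text{root}\in M$.

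Fix markers of levels $i$ and $i+1$ on top of $x$, of type $0$ if the level is positive. Let $a_i$ and $a_{i+1}$ be their left endpoints. We shall keep these endpoints and the ladders, and adjust $b$ and $d$.

First we reflect into $Y$. By elementarity there is $y_0\in A\cap Y$, equal to $x$ on the root and on all levels $\le i+1$, such that the ladder of $y_0(T_j)$ extends $h_j\restriction(a_{i+1}+1)$ for all $j>i+1$. Indeed $x$ has these properties, and their parameters are in $Y$. Choose in $Y\cap K$ a sequence of markers $m_j$ of type $0$, for $j>i+1$, on top of $y_0$.

Let $\beta_j$ be the least ordinal $\ge\max I(m_j)$ with $k_j(\beta_j)=m_j$. It is in $Y$, so there is a least $\eta_j$ with $h_j(\eta_j)=\beta_j$. The values of $h_j$ on $[0,a_{i+1}]$ are values of the ladder of $y_0(T_j)$, so they lie below $I(m_j)$. Hence every element of $I(m_j)$ has its position on $h_j$ in $(a_{i+1},\eta_j]$. Obtain $m_{i+1}$ from the marker fixed above by taking $b<\omega_{i+1}$ above the countably many $\eta_j$ and setting $d(j)=\eta_j$. All this takes place in $K$. Now (a) and (b) hold of $y_0$ for $j>i+1$.

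Next we reflect into $N$. Consider these properties of a pair $y,\langle m_j\mid j>i\rangle$:

- $y\in A\cap Y$, and $y$ equals $x$ on the root.
- The ladder of $y(T_{i+1})$ extends $h_{i+1}\restriction(a_i+1)$.
- The sequence is in $K_\alpha$ and consists of markers of type $0$ on top of $y$.
- (a) and (b) hold for $j>i+1$.

We have just found such a pair. The parameters are $\pi$, $Y$, $x\restriction\text{root}$, $h_{i+1}\restriction(a_i+1)$ and $\langle x(T_j)\mid j>i+1\rangle$, all of which are in $N$. So there is such a pair in $N$, and we use it from now on.

Finally obtain $m_i$ from $m_{i+1}$ just as we obtained $m_{i+1}$ from the higher markers, with $N,h_{i+1},a_i$ in place of $Y,h_j,a_{i+1}$. It is on top of $y$ because $y$ equals $x$ at level $i$. This gives (a) and (b) for $j=i+1$. $\dashv$

We now show that $x$, $y$ and the $m_j$ always fit together in the same way. Take a new label $J'$, of the same level and type as $J$, for each label $J$ outside the root. Put $J'=J$ for $J$ in the root. Take also a new label $S_j$ for each level $j\ge i$, of type $0$ when $j>0$.

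**Theorem 4** *There is a recursion, depending only on $\pi$ and $s$, with the following property. Suppose that $x,y$ are realizations of $\pi$, equal on the root, and that $\langle m_j\rangle$ is as in the conclusion of Proposition 3. Then the recursion produces a pattern $\pi^s$, whose flags are the flags of $\pi$ and their images under $J\mapsto J'$, and this pattern is realized by*
$$z(J)=x(J),\qquad z(J')=y(J),\qquad z(S_j)=m_j.$$

*Proof.* We define the order and the table level by level, consulting only $\pi$ and $s$, and check as we go that they are true of $z$. The labels $J$ form the *old side* and the labels $J'$ the *copied side*. The root lies on both sides.

Below level $i$ nothing changes, and at level $i$ we add $S_i$ on top. Suppose $j>i$, and write $T=T_j$ and $t=t(j)$. The slots of the lower levels are already ordered. A slot which is not an index of a given side is included in a gap of that side, and the order tells us which gap. In particular each piece on either side is included in a known piece of $\pi$, as realized on that side. For a piece and a label on the same side we keep the entry of $\pi$.

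Most other entries come from the following rule.

$(*)$ *Suppose that we know an entry attaching $p$ to a label $U$ of one side, at a slot $u$ which is not an index of that side. Then we can find a true entry for $p$ and any label $W$ of that side.*

For, $u$ lies in a gap $g$ of that side, and $p\subseteq U[g]$. Look up the entry of $\pi$ for $(U,g)$ and $W$. If it is of kind 1 or 3, it is also true of $p$. If it is of kind 2, then $U$ and $W$ agree through $u$, so the entry which attaches $p$ to $U$ also attaches it to $W$.

Now let $p$ be a piece of a non-root label on either side. On that side, follow the search for the piece of $\pi$ which includes $p$. If its last entry is of kind 2, we regard $p$ as attached at its own, possibly smaller, gap.

*Case 1. The search stops at a root label $U$.* Then $p\ne U$. If the last entry is of kind 1 then $p$ is empty, because the preceding entry placed it inside $[0,b_U]$. We then use kind 1 for all remaining entries of $p$. Otherwise $p$ is attached to $U$ at a gap or at a non-root index of its own side. Since $U$ also lies on the other side, $(*)$ gives the entries for $p$ and that side.

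*Case 2. The search stops at its starting label, $T$ or $T'$, and attaches $p$ at a slot below $S_t$.* By (a), $T$ and $T'$ agree through this slot. So $p$ is attached to both of them, and $(*)$ again gives the entries for the other side.

*Case 3. Otherwise.* The search stops at its starting label, and $p$ is that label, lies above it, or is attached to it at a slot above $S_t$.

If $p$ is old, it lies above $T[S_t]$. By (b) this set includes $I(S_j)$, which lies above all copied labels. So we use kind 1 for $p$ and $S_j$, and for $p$ and the copied labels.

If $p$ is copied, its elements exceed all values of the ladder of $T'$ at arguments below $I(S_t)$. By (a) the same is true for the ladder of $T$. Its elements are also at most $b_{S_j}$, which belongs to $T[S_t]$. Hence $p\subseteq T[S_t]$, and by (b) the entry $\langle S_t,S_j\rangle$ attaches $p$ to $T$. As $S_t$ is not an old index, $(*)$ gives the entries for $p$ and the old side.

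It remains to deal with $S_j$. Its pieces lie above all copied labels, so for these labels we use kind 1. The last paragraph applies to these pieces too, and gives their entries for the old side. For $(S_j,g)$ and $S_j$ we use kind 2.

Finally let $Z$ be the largest copied label. Every copied piece is included in $(0,b_Z]$. So is every old piece that was attached to a copied label in Case 1 or 2. For such a piece and $S_j$ we use $\langle\mathbf 0,Z\rangle$, which is true because $m_j$ is on top of $y$.

The table at level $j$ is now complete; where two clauses apply, we use the first. For distinct labels $J,U$ the entry is of kind 1 or 3. Accordingly $I(J)$ lies entirely above or entirely below $I(U)$. So the intervals are disjoint, and the table determines their order. $\dashv$

**Definition** A pattern is *admissible* if it is obtained from the empty pattern by finitely many operations $\pi\mapsto\pi^{+i}$ and $\pi\mapsto\pi^s$. A set $A$ of realizations of $\pi$ is *large* if for every $B\subseteq H$ there is $x\in A$ in which all flags are $B$-closed.

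For a set $A$ of realizations of $\pi$, let $A^{+i}$ be the set of realizations of $\pi^{+i}$ which extend a member of $A$. Let $A^s$ be the set of realizations $z$ of $\pi^s$ for which both $J\mapsto z(J)$ and $J\mapsto z(J')$ belong to $A$.

**Proposition 5** *(a) If a countable union of sets is large, then one of them is large.*

*(b) If $A$ is large then $A^{+i}$ is large, and for every flag $s$ the pattern $\pi^s$ is defined and $A^s$ is large.*

*(c) The set of all realizations of an admissible pattern is large.*

*Proof.* For (a), code the countably many counterexamples $B$ into one predicate. The first part of (b) is Proposition 2.

For the second part, given $B$, let $A_B$ be the set of members of $A$ in which all flags are $B$-closed. Take $x\in A$ in which all flags are closed for a predicate coding both $B$ and $A_B$. Then $x\in A_B$. Apply Proposition 3 to $A_B$, and then Theorem 4. We obtain a member of $A^s$ in which all flags are $B$-closed.

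Part (c) follows from (b) by induction. $\dashv$

We can now carry out the same operations in many universes at once.

**Definition** An *$\alpha$-model* is a model of ZFC with universe $\omega$ which has $\alpha$ in its wellfounded part, believes that $\alpha$ is countable, and satisfies $C_\alpha$. For finite $\alpha$ it need not be an $\omega$-model.

Inside each $\alpha$-model $\mathcal M$ fix a choice of $K$, of the $k_j$ and of the wellordering of $H$. Everything proved so far holds in $\mathcal M$. The operations on patterns are recursions along $\alpha$, each step of which is a finite calculation. So $\mathcal M$ computes each admissible pattern just as $V$ does.

**Amalgamation Theorem** *Assume $C_\alpha$. There is a cofinality-preserving set forcing $P$ such that in any $P$-generic extension, every $\alpha$-model $\mathcal M$ of the ground model has an elementary extension $\mathcal M^*$ with the same natural numbers, in which $\aleph_\beta^{\mathcal M^*}$ has exactly $\aleph_\beta$ members for every $\beta\le\alpha$.*

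*Proof.* A condition is a triple $p=(\pi,x,f)$ such that:

- $\pi$ is an admissible pattern, and $x$ is a realization of $\pi$ in $V$.
- $f$ is a function on a finite set of $\alpha$-models. Each $f(\mathcal M)$ is an element of $\mathcal M$ which $\mathcal M$ believes to be a large set of realizations of $\pi$.

We put $(\rho,w,e)\le(\pi,x,f)$ if $\rho$ is obtained from $\pi$ by finitely many of the two operations, and some composite $\iota$ of the associated maps $J\mapsto J$, $J\mapsto J'$ satisfies the following. First, $w\circ\iota=x$. Second, each $\mathcal M\in\operatorname{Dom}(f)$ is in $\operatorname{Dom}(e)$ and believes that $z\circ\iota\in f(\mathcal M)$ for all $z\in e(\mathcal M)$. The map $\iota$ is determined by $w$ and $x$, since the markers of one level are distinct. It carries flags to flags.

There are at most $\theta$ pairs $(\pi,x)$, and each $f(\mathcal M)$ has countably many possible values. So $P$ is $\theta^+$-cc by the $\Delta$-system lemma. To see that $P$ preserves cofinalities it now suffices to show, for levels $i<j$, that every function from $\omega_i$ to $\omega_j$ in the extension is bounded.

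Suppose that $p=(\pi,x,f)$ forces $\dot F:\omega_i\to\omega_j$, and let
$$B=\{(q,\xi,\gamma)\mid q\in P,\ \xi<\omega_i,\ \gamma<\omega_j,\ q\Vdash\dot F(\xi)=\gamma\}.$$
Extend $x$ by Proposition 2 so that the new flag of rank $i$ is $B$-closed, with witnesses $N,Y$. Replace each $f(\mathcal M)$ by $f(\mathcal M)^{+i}$, computed in $\mathcal M$. This gives a condition $p^+\le p$. Let $M=N\cap Y$. Then $M\cap\omega_j$ is bounded in $\omega_j$, being included in the range of a ladder. We claim that $p^+$ forces the range of $\dot F$ to be included in $M$.

Suppose that $q=(\rho,w,e)\le p^+$ forces $\dot F(\xi)=\gamma$. The new flag corresponds to a flag $s$ of $\rho$ with the same markers. Let $e_0=e\restriction M$, which is an element of $M$. Let $A$ be the set of $y$ such that some condition $(\rho,y,e')$ with $e'\supseteq e_0$ decides $\dot F(\xi)$. Then $w\in A$. The set $A$ is definable in $\langle H,B\rangle$ from $\rho,e_0,\xi\in M$, so $N,Y$ witness that $s$ is $A$-closed in $w$.

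Proposition 3 and Theorem 4 give $y\in A\cap M$ and a realization $z$ of $\rho^s$ combining $w$ and $y$. By elementarity there are $q'=(\rho,y,e')$ and $\gamma'$ in $M$ such that $e'\supseteq e_0$ and $q'\Vdash\dot F(\xi)=\gamma'$. Since $\operatorname{Dom}(e')\subseteq M$, the union $e\cup e'$ is a function. For $\mathcal M$ in its domain let
$$e^*(\mathcal M)=\big((e\cup e')(\mathcal M)\big)^s,$$
computed in $\mathcal M$. By Proposition 5 in $\mathcal M$, this is a large set of realizations of the same pattern $\rho^s$ that $z$ realizes in $V$. So $(\rho^s,z,e^*)$ is a condition, and it extends both $q$ and $q'$. Hence $\gamma=\gamma'\in M$, which proves the claim.

Now let $G$ be generic and fix $\mathcal M$. By Proposition 5(c) it is dense to have $\mathcal M\in\operatorname{Dom}(f)$. We form a generic ultrapower. Its elements are represented by pairs $(p,F)$, where $p=(\pi,x,f)\in G$ and $F$ is a function in $\mathcal M$ with domain $f(\mathcal M)$. Say that a formula $\varphi$ *holds* of $(p_1,F_1),\dots,(p_n,F_n)$ if some $(\rho,w,e)\in G$ extends the $p_l$, by maps $\iota_l$, and
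$$\mathcal M\models\forall z\in e(\mathcal M)\ \ \varphi\big(F_1(z\circ\iota_1),\dots,F_n(z\circ\iota_n)\big).$$
By Proposition 5(a) and genericity, exactly one of $\varphi$ and $\neg\varphi$ holds. Define equality and membership in $\mathcal M^*$ in this way. The axiom of choice in $\mathcal M$ gives Łoś's theorem, so the constant functions embed $\mathcal M$ elementarily in $\mathcal M^*$.

By Proposition 5(a) in $\mathcal M$, a function from a large set to the natural numbers is constant on a large subset. So by genericity $\mathcal M^*$ has no new natural numbers. Consequently no set which is countable in $\mathcal M$ acquires new members, and in particular $\alpha$ does not.

It follows by induction on $\beta\le\alpha$ that $\aleph_\beta^{\mathcal M^*}$ has at most $\aleph_\beta$ members. At a successor $\beta+1$ it is a linear order whose proper initial segments have size at most $\aleph_\beta$. At a limit it is the union of the earlier alephs.

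For the reverse inequality it suffices to treat a level $j>0$. Adding a flag of rank $0$, with $B$ naming a given ordinal, shows that the intervals of the $j$-markers occurring in $G$ are unbounded in $\omega_j$. As $\omega_j$ remains regular, there are $\aleph_j$ such markers. Each is $x(J)$ for some $(\pi,x,f)\in G$. The function $z\mapsto\max I(z(J))$ then represents a member of $\aleph_j^{\mathcal M^*}$. Distinct markers have distinct labels in a common extension, so they give distinct members. $\dashv$

We return to outer models. An *outer model* of a countable transitive $V$ is a transitive model of ZFC which includes $V$ and has the same ordinals.

**Theorem 6** *Let $V$ be a countable transitive model of ZFC, with $\alpha$ countable in $V$, in which some $L[R]$, for $R$ a real, computes the cardinals $\le\aleph_\alpha$ correctly. Let $G$ be $P$-generic over $V$. For every $\mathcal L_\alpha$-sentence $\sigma$ of $V$ the following are equivalent.*

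*(a) $\sigma$ has a model in $V[G]$.*

*(b) $\sigma$ has a model in some outer model of $V$ with the same cardinals $\le\aleph_\alpha$.*

*(c) $\sigma$ has a model in some $\omega$-model of ZFC $+\,C_\alpha$ which contains $\alpha$ and $\sigma$ as hereditarily countable sets.*

*Proof.* Since $P$ preserves cardinals, (a) implies (b). Proposition 1(b), applied in the outer model, shows that (b) implies (c).

Assume (c). We may take the $\omega$-model to be countable. Its existence is $\Sigma^1_1$ in a real of $V$ coding $\alpha$ and $\sigma$, so there is such an $\alpha$-model $\mathcal M$ in $V$. Then $\mathcal M^*$ is an $\omega$-model in which $\sigma$ has no new subformulas. For each $\beta\le\alpha$, a set of $\mathcal M^*$ has at least $\aleph_\beta$ members in $V[G]$ exactly when $\mathcal M^*$ believes so. By induction on subformulas, a model of $\sigma$ in the sense of $\mathcal M^*$ is a model of $\sigma$ in $V[G]$. $\dashv$

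Thus no further extension of $V[G]$ which preserves the cardinals $\le\aleph_\alpha$, by class forcing or otherwise, makes another such sentence satisfiable.

**Examples**

(a) Each of the following objects is described by a sentence of some $\mathcal L_n$:

- a Kurepa family on $\omega_n$;
- $\aleph_n$ uncountable subsets of $\omega_1$ with finite pairwise intersections (Baumgartner [76]);
- a strong $\omega_2$-chain in $\mathcal P(\omega_1)/\mathrm{Fin}$ (Koszmider [98]);
- a set mapping on $\aleph_n$ with no free set of a given finite size (Komjáth-Shelah [00]).

Take $\alpha=\omega+1$. Then one forcing over $L$ adds all such objects that any cardinal-preserving method can add, for all $n$ at once.

(b) An *identity*, in Shelah's sense, is an equivalence relation on the subsets of a finite set. It holds of $(\aleph_n,\aleph_0)$ if every colouring of $[\omega_n]^{<\omega}$ with countably many colours has a copy of that finite set on which equivalent subsets get equal colours. Which identities hold depends on the universe (Gilchrist-Shelah [96]).

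Take $\alpha=n$ and $V$ as in Theorem 6. The identities which hold in $V[G]$ are exactly those provable in ZFC $+\,C_n$. Indeed $V[G]$ satisfies this theory, and a counterexample in any $n$-model $\mathcal M$ yields a true one in $\mathcal M^*$. So among the cardinal-preserving extensions of models of GCH there is a least possible set of identities, and it is recursively enumerable.

(c) Let $V\models V=L$ and let $\sigma\in V$ be a sentence of $L_{\omega_1\omega}$ with a distinguished unary predicate. Suppose that in $V[G]$ it has a model of size $\kappa^{+\beta}$ whose predicate has infinite size $\kappa$, where $\beta\le\alpha$. Then in $V[G]$ it has a model of size $\aleph_\beta$ whose predicate is countable. To see this, collapse $\kappa$ to $\omega$ over $V[G]$. The result satisfies the hypothesis of Proposition 1(b), so Theorem 6 applies.

(d) We cannot require $\mathcal M^*$ to be wellfounded. Suppose that $\mathcal M$ is the minimal transitive model of ZFC. If $\omega_1^{\mathcal M^*}$ were uncountable and wellordered, then $\mathcal M^*$ would contain a transitive model of ZFC, contrary to elementarity. This is why our method does not reach the full Strong Inner Model Hypothesis, whose statements can mention wellorderings.

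The same example shows that the restriction to countable $\alpha$ is necessary. If all the alephs of $\mathcal M^*$ below its $\aleph_{\omega_1}$ had distinct true cardinalities, then $\omega_1^{\mathcal M^*}$ would be uncountable and wellordered.

**References**

Baumgartner [76]. Almost-disjoint sets, the dense set problem and the partition calculus. *Ann. Math. Logic* 9.

Friedman [94]. Iterated class forcing. *Math. Res. Lett.* 1.

Friedman [06a]. Internal consistency and the inner model hypothesis. *Bull. Symbolic Logic* 12.

Friedman [06b]. Forcing with finite conditions. In *Set Theory: Centre de Recerca Matemàtica, Barcelona, 2003–2004*, Birkhäuser.

Friedman-Hyttinen-Koerwien [13]. The nonabsoluteness of model existence in uncountable cardinals for $L_{\omega_1,\omega}$. *Notre Dame J. Formal Logic* 54.

Friedman-Welch-Woodin [08]. On the consistency strength of the inner model hypothesis. *J. Symbolic Logic* 73.

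Gilchrist-Shelah [96]. Identities on cardinals less than $\aleph_\omega$. *J. Symbolic Logic* 61.

Jakob-Krueger [26]. A side condition principle with applications. arXiv:2611.04362.

Keisler [70]. Logic with the quantifier "there exist uncountably many". *Ann. Math. Logic* 1.

Komjáth-Shelah [00]. Two consistency results on set mappings. *J. Symbolic Logic* 65.

Koszmider [98]. On the existence of strong chains in $\mathcal P(\omega_1)/\mathrm{Fin}$. *J. Symbolic Logic* 63.

Milovich-Souldatos [18]. Non-absoluteness of model existence at $\aleph_\omega$. *Fund. Math.* 243.

Mitchell [05]. Adding closed unbounded subsets of $\omega_2$ with finite forcing. *Notre Dame J. Formal Logic* 46.

Mitchell [10]. The covering lemma. In *Handbook of Set Theory*, Springer.

Neeman [14]. Forcing with sequences of models of two types. *Notre Dame J. Formal Logic* 55.

Rosłanowski-Shelah [01]. Historic forcing for Depth. *Colloq. Math.* 89.

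Shelah [05]. The pair $(\aleph_n,\aleph_0)$ may fail $\aleph_0$-compactness. In *Logic Colloquium '01*; arXiv:math/0404240.

Todorčević [84]. A note on the proper forcing axiom. In *Axiomatic Set Theory*, Contemp. Math. 31.

Todorčević [87]. Partitioning pairs of countable ordinals. *Acta Math.* 159.
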